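\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\U{\mathrm U}\def\SU{\mathrm{SU}}\def\SO{\mathrm{SO}}\def\Sp{\mathrm{Sp}}
\def\Z{\mathbb Z}\def\N{\mathbb N}\def\R{\mathbb R}\def\C{\mathbb C}\def\E{\mathbb E}
\def\Bor{\mathcal B}\def\Sum{\mathcal S}\def\Sbar{\overline{\mathcal S}}
\def\Dom{\mathcal O}\def\F{\mathcal F}\def\eps{\varepsilon}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}\def\pv{\operatorname{p.v.}}

\title{Exact summation of the topological expansion of the\\ Yang--Mills partition function on a torus}
\author{Claude}
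\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partition function $Z_N$ of the Gaussian measure on the dual of $\U(N)$, or equivalently of Yang--Mills theory on a torus of area $t$, has a divergent expansion in powers of $1/N$ whose coefficients count ramified coverings. We prove that this series determines $Z_N$ exactly: for every $N\ge1$ and $t>0$, $Z_N$ is its median Borel sum, an average of Laplace integrals over random contours. We also obtain the large genus asymptotics of the coefficients, a remainder bound that is uniform in $N$ and in the order, and the leading term of the error at optimal truncation, which is of size $e^{-tN/8}$. The summation remains exact for $\SU(N)$ and for odd orthogonal groups. For symplectic and even orthogonal groups it misses an explicit exponentially small term.
\end{abstract}

\section{Introduction}

Expansions in powers of $1/N$ are the usual link between matrix integrals and the enumeration of surfaces. They generally diverge, and two sequences that differ by $e^{-cN}$ have the same expansion. It is therefore unclear how much of the integral at finite $N$ can be recovered from the surfaces. We show that for Yang--Mills theory on a torus all of it can.

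Fix $t>0$ and set $q=e^{-t/2}$. Let $\widehat\U(N)=\{\lambda\in\Z^N:\lambda_1\ge\dots\ge\lambda_N\}$, and
\[
c_2(\lambda)=\frac1N\sum_{i=1}^N\lambda_i(\lambda_i+N+1-2i),\qquad
Z_N=\sum_{\lambda\in\widehat\U(N)}q^{c_2(\lambda)}.
\]
For a partition $\alpha$, write $|\alpha|$ for its size, $\ell(\alpha)$ for its length and $K(\alpha)=\frac12\sum_i\alpha_i(\alpha_i+1-2i)$ for its total content. Lemoine and Ma\"ida \cite[Theorems 1.2 and 4.5]{LM1} proved that for each fixed $p$, as $N\to\infty$,
\begin{equation}\label{eq:LM}
R_p(N):=Z_N-\sum_{k=0}^p\frac{a_{2k}}{N^{2k}}=O_{t,p}(N^{-2p-2}),
\end{equation}
where, summing over partitions $\alpha,\beta$ and $n\in\Z$,
\[
a_{2k}=\frac{t^{2k}}{(2k)!}\sum_{\alpha,\beta,n}q^{|\alpha|+|\beta|+n^2}
\big(K(\alpha)+K(\beta)+n(|\alpha|-|\beta|)\big)^{2k}.
\]
They also expressed $a_{2k}$ through Hurwitz numbers of the torus, as predicted by Gross and Taylor \cite{GT}. Our object of study is the formal series $\widehat Z=\sum_k a_{2k}\hbar^{2k}$, where $\hbar$ stands for $1/N$.

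\subsection{Exact summation of the expansion}

The \emph{Borel transform} of $f=\sum f_k\hbar^k$ is $\Bor f(\zeta)=\sum f_k\zeta^k/k!$. If $f$ is a polynomial, then $f(1/N)=N\int_0^\infty e^{-N\zeta}\Bor f(\zeta)d\zeta$. For $\widehat Z$ the half-line is obstructed by singularities located at multiples of
\[
A=t/8,
\]
and we go around them at random. Put $\rho=\min(A,1)/8$ and $\zeta_k=(k+\frac12)A$. Let $u$ have the arcsine law $du/(\pi\sqrt{u(1-u)})$ on $(0,1)$. Given $u$, let $\eps_1,\eps_2,\dots$ be independent signs, equal to $+1$ with probability $u$. The path $\gamma_k$ runs along the real axis from $0$ to $\zeta_k$, except that for $1\le n\le k$ it avoids $nA$ by a half-circle of radius $\rho$, above the axis if $\eps_n=1$ and below otherwise.

\begin{definition}\label{def:median}
A series $f$ is \emph{median summable} if $\Bor f$ converges near $0$, continues analytically along every possible $\gamma_k$, and the limit
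\[
\Sum f(N)=\lim_{k\to\infty}\E\left[N\int_{\gamma_k}e^{-N\zeta}\,\Bor f(\zeta)\,d\zeta\right]
\]
exists for all $N\ge1$.
\end{definition}

A given path with $i$ upper and $j$ lower half-circles has probability $\frac{(2i)!(2j)!}{4^{i+j}i!j!(i+j)!}$. These are the weights of \'Ecalle's median average \cite{EM,Men}, so $\Sum$ is a standard summation method. Our main result turns \eqref{eq:LM} into an identity.

\begin{theorem}\label{thm:exact}
For every $t>0$, the series $\widehat Z$ is median summable, and
\[
Z_N=\Sum\widehat Z(N)\qquad\text{for every integer }N\ge1.
\]
\end{theorem}

\subsection{Large genus and optimal truncation}

The same analysis describes \eqref{eq:LM} when $p$ grows with $N$. Let $\phi(q)=\prod_{m\ge1}(1-q^m)$ and
\[
\kappa=\frac{4}{t\,\phi(q)^2}\sum_{n\in\Z}q^{n^2+n+\frac12}.
\]

\begin{theorem}\label{thm:sharp}
Let $t>0$.
\begin{enumerate}
\item[(i)] As $k\to\infty$,
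\[
a_{2k}=\frac{2\kappa}{\sqrt\pi}\,\Gamma\Big(2k+\frac12\Big)\Big(\frac8t\Big)^{2k}\big(1+O(1/k)\big).
\]
\item[(ii)] There is a constant $C_t$ such that, for all $N\ge1$ and all $p\ge0$,
\[
|R_p(N)|\le C_t\,(2p+2)!\,\Big(\frac{8}{tN}\Big)^{2p+2}.
\]
\item[(iii)] If $N\to\infty$ and $2p-tN/8$ stays bounded, then
\[
R_p(N)=\sqrt2\,\kappa\,\Big(\frac{tN}8-2p-\frac43+o(1)\Big)e^{-tN/8}.
\]
\end{enumerate}
\end{theorem}

By (i), the number $8$ in (ii) cannot be lowered.

\subsection{The other classical groups}

Let $G$ be $\SU(N)$ with $N\ge2$, $\SO(N)$ with $N\ge3$, or $\Sp(N/2)$ with $N$ even. Let $Z_N^G=\sum_{\lambda\in\widehat G}q^{c_2^G(\lambda)}$, with the Casimir numbers recalled in Section \ref{sec:groups}. By \cite[Theorem 1.1]{LM2}, $Z_N^G$ has an asymptotic expansion $\widehat Z^G=\sum a_k^G\hbar^k$ along each of these families. The next result shows in particular that Theorem \ref{thm:exact} does not follow from summability alone.

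\begin{theorem}\label{thm:groups}
For every $t>0$, the series $\widehat Z^G$ is median summable. If $G=\SU(N)$, or $G=\SO(N)$ with $N$ odd, then $Z_N^G=\Sum\widehat Z^G(N)$. As $N\to\infty$ through even values,
\[
Z_N^G-\Sum\widehat Z^G(N)\sim\frac{e^{-tN/8}}{2\phi(q)}\times
\begin{cases}3&\text{if }G=\SO(N),\\-q&\text{if }G=\Sp(N/2).\end{cases}
\]
In all cases, $|Z_N^G-\sum_{k<M}a_k^GN^{-k}|\le C_t\,M!\,(8/tN)^M$ for all $N$ and all $M\ge2$.
\end{theorem}

\subsection{Earlier work on the summation problem}

The expansion \eqref{eq:LM} was extended to all compact classical groups in \cite{LM2}. That paper also gives a random surface representation with an exponentially small error, which is not a truncation of the series. Lemoine \cite{Lem} extended \eqref{eq:LM} to a Jack deformation and proved that the series has radius of convergence zero. Related expansions appear in the work of Novak \cite{Nov} and Dahlqvist \cite{Dah}. The expansions of \cite{LM1,LM2,Lem} all hold at a fixed order, and we know of no earlier proof of summability or of a remainder estimate uniform in the order. We do not treat higher genus or the Jack deformation.

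In physics, exponentially small corrections were discussed by Dijkgraaf, Gopakumar, Ooguri and Vafa \cite{DGOV}. The two works closest to ours are also non-rigorous. Okuyama and Sakai \cite{OS} computed the expansion up to genus 60, found its growth and the scale $e^{-tN/8}$ numerically, and proposed a formula for the corrections by zeta regularisation. Chen, Gu and Wang \cite{CGW} derived a family of real completions of the genus expansion, tested them numerically, and conjectured that the median resummation is the one to choose. Theorems \ref{thm:exact} and \ref{thm:chiral} prove that the median sum exists, for the full and the chiral series, and identify it at finite $N$.

Several of our tools are borrowed. The fermionic products of Section \ref{sec:products} come from \cite{Dou,Dij,OS}. The compatibility of the median average with products is due to \'Ecalle, see \cite{EM,Men}. We prove the version we need, because our singularities have unbounded order and the limit has to exist down to $N=1$. Median summation of other partial theta series is studied in \cite{CG,HLSS}, and Lemma \ref{lem:finite} is a real analogue of Mordell's evaluation of certain integrals by finite Gauss sums \cite{Mor}.

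\subsection{Organisation of the paper}

Section \ref{sec:theta} shows that the Borel sum of a divergent partial theta series is a \emph{finite} Gaussian sum, which is how the rank $N$ reappears. Section \ref{sec:exp} shows that median summation commutes with the exponential. Section \ref{sec:products} writes sums over highest weights in terms of exponentials of partial theta series. The three theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:topo} gives consequences for Hurwitz numbers. The remainder estimates rest on a lemma proved in the Appendix.

Throughout, $\tau=t/2=4A$, $\N=\{0,1,\dots\}$, and fractional powers are principal. Constants $C$ may depend on $t$ and change from line to line.

\section{Partial theta series}\label{sec:theta}

\subsection{Definitions and main properties}

Let $A'=\min(2A,A+\pi^2/\tau)$, and define
\begin{gather*}
\Dom=\{|\im\zeta|<1\}\cup\{|\zeta|<A'\},\qquad
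\Dom^\circ=\Dom\setminus\{\zeta\in\R:|\zeta|\ge A\},\\
\Sigma_\pm=\{\re\zeta>0,\ 0<\pm\im\zeta<\tfrac12\}.
\end{gather*}
The domain $\Dom^\circ$ is star-shaped about $0$. If $\Bor f$ is holomorphic on $\Dom^\circ$ and $\zeta=Re^{i\theta}\in\Dom^\circ$, we set
\begin{equation}\label{eq:norm}
\|f\|_\zeta=|f_0|+\int_0^Re^{-s/2}|(\Bor f)'(se^{i\theta})|\,ds,
\qquad\text{so that}\qquad|\Bor f(\zeta)|\le e^{|\zeta|/2}\|f\|_\zeta.
\end{equation}
The \emph{lateral sums} and their half-sum are
\[
\Sum_\pm f(N)=N\int_0^{\infty\pm i\rho}e^{-N\zeta}\Bor f(\zeta)\,d\zeta,\qquad
\Sbar=\tfrac12(\Sum_++\Sum_-),
\]
where the path goes straight to $A\pm i\rho$ and is then horizontal. The operator $\Sbar$ differs from $\Sum$ in general.

For $a\in\{\tau,2\tau,\dots\}$ and $b\in[\frac14,\frac54]$, consider the formal series
\[
\vartheta_{a,b}(\hbar)=\sum_{r\in b+\N}e^{-a(r-\hbar r^2)}
=\sum_{k\ge0}\frac{(a\hbar)^k}{k!}\psi_b^{(2k)}(a),\qquad
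\psi_b(y)=\frac{e^{-by}}{1-e^{-y}}.
\]
The function $\tilde\psi_b(y)=\psi_b(y)-1/y$ is holomorphic outside $2\pi i\Z\setminus\{0\}$.

\begin{lemma}\label{lem:theta}
We have
\begin{equation}\label{eq:Btheta}
\Bor\vartheta_{a,b}(\zeta)=\frac1a\Big(1-\frac{4\zeta}a\Big)^{-1/2}+h_{a,b}(\zeta),\qquad
h_{a,b}(\zeta)=\frac1\pi\int_0^\pi\tilde\psi_b\big(a+2\sqrt{a\zeta}\cos\omega\big)d\omega,
\end{equation}
and $h_{a,b}$ is holomorphic on $\Dom$. Uniformly in $a$ and $b$,
\begin{align}
|\Bor\vartheta_{a,b}(\zeta)|&\le Ce^{-a/8}&&\text{if }|\zeta|\le a/16,\label{eq:small}\\
\|\vartheta_{a,b}(\pm\hbar)\|_\zeta&\le Ce^{-a/128}\sqrt{|\zeta|/|\im\zeta|}&&\text{if }\zeta\in\Sigma_+\cup\Sigma_-.\label{eq:thetanorm}
\end{align}
\end{lemma}

\begin{proof}
For $g$ holomorphic near $a$ and $\zeta$ small, the moments of $\cos\omega$ give
\begin{equation}\label{eq:cos}
\sum_kg^{(2k)}(a)\frac{(a\zeta)^k}{k!^2}=\frac1\pi\int_0^\pi g(y)\,d\omega,\qquad y=a+2\sqrt{a\zeta}\cos\omega.
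\end{equation}
The left side is $\Bor\vartheta_{a,b}$ for $g=\psi_b$, and it is $a^{-1}(1-4\zeta/a)^{-1/2}$ for $g(y)=1/y$. This proves \eqref{eq:Btheta}. If $|\zeta|\le a/16$, then $\re y\ge a/2$, which gives \eqref{eq:small}.

Note that $(y-a)^2=4a\zeta\cos^2\omega$. If $y$ is a pole of $\tilde\psi_b$, this forces $|\zeta|\ge a/4+\pi^2/a\ge A'$. If $|\im\zeta|<1$, it gives $|\re y-a|\,|\im y|\le2a$, so that $|\re y|\ge\tau/2$ or $|\im y|\le4$. On this set of $y$ there is no pole and $|\tilde\psi_b(y)|\le C\max(1,e^{-\re y/4})$. Moreover $\re y\ge a-2\sqrt{a|\zeta|}\ge-|\zeta|$. Thus $h_{a,b}$ is holomorphic on $\Dom$, and $|h_{a,b}(\zeta)|\le Ce^{|\zeta|/4}$ for $|\im\zeta|<1$. By Cauchy's estimate, $h_{a,b}'$ obeys the same bound for $|\im\zeta|\le\frac12$.

To prove \eqref{eq:thetanorm}, split the integral in \eqref{eq:norm} at $s=a/32$. The first part and the constant term are at most $Ce^{-a/8}$, by \eqref{eq:small} and Cauchy's estimate. In the second part, $h'_{a,b}$ contributes at most $Ce^{-a/128}$. The square root contributes at most
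\[
Ce^{-a/64}\int_\R\big((s-\cos\theta)^2+\sin^2\theta\big)^{-3/4}ds\le Ce^{-a/64}|\sin\theta|^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Borel sums}

\begin{lemma}\label{lem:finite}
Let $N\ge1$ and $b,b'\in[\frac14,\frac54]$. Then
\begin{equation}\label{eq:particles}
\Sbar[\vartheta_{a,b}(-\hbar)](N)=\sum_{r\in b+\N}e^{-a(r+r^2/N)}.
\end{equation}
If $N+1-b-b'\in\N$, then
\begin{equation}\label{eq:holes}
\Sbar[\vartheta_{a,b}+\vartheta_{a,b'}](N)=\sum_{r\in b+\N,\ r\le N-b'}e^{-a(r-r^2/N)}.
\end{equation}
\end{lemma}

\begin{proof}
By the bound on $h_{a,b}$, the paths of integration can be pushed onto $\R_+$. If $\xi$ is exponential with rate $N$ and $\omega$ is independent and uniform on $[0,\pi]$, then $X=2\sqrt{a\xi}\cos\omega$ is a centred Gaussian variable of variance $2a/N$. By \eqref{eq:cos}, the left side of \eqref{eq:particles} is $\E[\psi_b(a+iX)]$. Expanding $\psi_b$ as a geometric series proves \eqref{eq:particles}.

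For $\zeta>a/4$, the two boundary values of the square root in \eqref{eq:Btheta} cancel. Hence
\[
\Sbar\vartheta_{a,b}(N)=\frac Na\int_0^{a/4}\frac{e^{-N\zeta}d\zeta}{\sqrt{1-4\zeta/a}}+\E[\tilde\psi_b(a+X)]
=\frac12\int_0^Ne^{-a(r-r^2/N)}dr+\E[\tilde\psi_b(a+X)],
\]
by the substitution $N\zeta=a(r-r^2/N)$, $0\le r\le N/2$, and the symmetry $r\mapsto N-r$. On the other hand, summing a finite geometric series gives
\[
\sum_{r\in b+\N,\ r\le N-b'}e^{-ry}=\int_0^Ne^{-ry}dr+\tilde\psi_b(y)+e^{-Ny}\tilde\psi_{b'}(-y).
\]
Integrate this against the density $p$ of $a+X$. Since $\int e^{-ry}p(y)dy=e^{-a(r-r^2/N)}$ and $e^{-Ny}p(y)=p(-y)$, we obtain \eqref{eq:holes}.
\end{proof}

\section{The median sum of an exponential}\label{sec:exp}

\subsection{Admissible series}

\begin{definition}
A series $L\in\C[[\hbar]]$ is \emph{admissible} if $\Bor L$ is holomorphic on $\Dom^\circ$ and the following hold for some constant $C$ and some sequence $(d_m)_{m\ge1}$ with $\sum|d_m|<\infty$.
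\begin{enumerate}
\item[(H1)] For every $k$, the function $\Bor L(\zeta)-\sum_{m\le k}\frac{d_m}{i\sqrt\pi}(mA-\zeta)^{-1/2}$ extends holomorphically to a neighbourhood of $[0,(k+1)A)$.
\item[(H2)] $\|L\|_\zeta\le C\sqrt{|\zeta|/|\im\zeta|}$ for $\zeta\in\Sigma_+\cup\Sigma_-$.
\end{enumerate}
We then set $D_N=\sqrt N\sum_md_me^{-mAN}$.
\end{definition}

Admissible series form a vector space. In this section, constants may also depend on the constant in (H2) and on $\sum|d_m|$.

\begin{proposition}\label{prop:exp}
Let $L$ be admissible and $f=e^L$. Then $B=\Bor f$ is holomorphic on $\Dom^\circ$, and:
\begin{enumerate}
\item[(i)] $\Sum_\pm f(N)=\exp(\Sbar L(N)\pm D_N)$ for $N\ge1$;
\item[(ii)] $f$ is median summable and $\Sum f(N)=\exp(\Sbar L(N))$ for $N\ge1$;
\item[(iii)] there is a holomorphic function $H$ on $\{|\zeta-A|<2\rho\}$, with $H(A)=d_1f_0/(i\sqrt{\pi A})$, such that $B(\zeta)-(1-\zeta/A)^{-1/2}H(\zeta)$ extends holomorphically to this disc.
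\end{enumerate}
\end{proposition}

The proof occupies the next three subsections. We denote by $\Gamma_k^\pm$ the path that goes vertically from $\zeta_k$ to $\zeta_k\pm i\rho$, then horizontally to $+\infty\pm i\rho$. We use the convolution algebra $\mathcal D'_+$ of distributions supported in $[0,\infty)$. It contains the distributions $Y_\nu$ defined by $Y_\nu(s)=s_+^{\nu-1}/\Gamma(\nu)$ for $\nu>0$ and by $Y_{\nu-1}=Y_\nu'$. They satisfy $Y_\nu*Y_{\nu'}=Y_{\nu+\nu'}$. By (H1),
\begin{equation}\label{eq:jump}
\Bor L(s+i0)-\Bor L(s-i0)=2\sum_md_mY_{1/2}(s-mA),\qquad s>0.
\end{equation}

\subsection{Lateral sums}

To a series $g$ and a segment $[0,Re^{i\theta}]\subset\Dom^\circ$, associate the measure $\mu_\theta[g]=g_0\delta_0+e^{i\theta}(\Bor g)'(se^{i\theta})ds$ on $[0,R]$. The classical formula
\[
\Bor(gh)(\zeta)=\frac d{d\zeta}\int_0^\zeta\Bor g(\xi)\,\Bor h(\zeta-\xi)\,d\xi
\]
is checked on monomials and extends to star-shaped domains. It says that $\mu_\theta[gh]=\mu_\theta[g]*\mu_\theta[h]$ on $[0,R]$, so $\|\cdot\|_\zeta$ is submultiplicative. Therefore $B=\sum_n\Bor(L^n)/n!$ converges locally uniformly on $\Dom^\circ$, and by (H2),
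\begin{equation}\label{eq:growth}
|B(\zeta)|\le\exp\Big(\frac{|\zeta|}2+C\sqrt{|\zeta|/|\im\zeta|}\Big),\qquad\zeta\in\Sigma_\pm.
\end{equation}

For $\nu\in\frac12\Z$, let $B_\nu(\zeta)=\sum_kf_k\zeta^{k+\nu}/\Gamma(k+\nu+1)$. Then $B_0=B$,
\begin{equation}\label{eq:Bnu}
B_\nu(\zeta)=\frac{\zeta^\nu}{\Gamma(\nu)}\int_0^1(1-s)^{\nu-1}B(s\zeta)\,ds\quad(\nu>0),\qquad B_{\nu-1}=B_\nu'\quad(\text{all }\nu).
\end{equation}
So every $B_\nu$ extends to $\Sigma_\pm$ and is $O(e^{3|\zeta|/4})$ at infinity on the lines $\im\zeta=\pm\rho$. For $\nu\ge0$,
\begin{equation}\label{eq:ray}
B_\nu(se^{i\theta})=e^{i\nu\theta}\big(Y_{\nu+1}*\exp_*\mu_\theta[L]\big)(s),\qquad0\le s\le R,
\end{equation}
where $\exp_*$ is the convolution exponential.

\begin{lemma}\label{lem:lateral}
For $N\ge1$ and $\nu\ge0$,
\[
N\int_0^{\infty\pm i\rho}e^{-N\zeta}B_\nu(\zeta)\,d\zeta=N^{-\nu}\exp(\Sbar L(N)\pm D_N).
\]
\end{lemma}

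\begin{proof}
Let $\zeta=Re^{i\theta}$ with $\im\zeta=\pm\rho$ and $R$ large, and put $z=Ne^{i\theta}$. Extend $\mu=\mu_\theta[L]$ by zero beyond $R$. The right side of \eqref{eq:ray} then defines a function $g$ on $\R_+$, with $|g(s)|\le C_\nu s^\nu e^{s/2+C\sqrt R}$ by (H2), and
\[
z\int_0^\infty e^{-zs}g(s)\,ds=N^{-\nu}\exp\Big(\int e^{-zs}\mu(ds)\Big).
\]
Let $R\to\infty$, so that $\re z\to N\ge1$. On the left, the range $s>R$ contributes $o(1)$, and the range $s\le R$ gives $N\int_0^\zeta e^{-N\xi}B_\nu(\xi)d\xi$. On the right, an integration by parts shows that $\int e^{-zs}\mu(ds)\to\Sum_\pm L(N)$.

It remains to check that $\Sum_+L-\Sum_-L=2D_N$. The singularities in (H1) are integrable, so we may push the two paths onto $[0,\zeta_k]$ followed by $\Gamma_k^\pm$. The integrals over $\Gamma_k^\pm$ tend to $0$ as $k\to\infty$, by \eqref{eq:norm} and (H2). The claim now follows from \eqref{eq:jump}.
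\end{proof}

The case $\nu=0$ is Proposition \ref{prop:exp}(i).

\subsection{Continuation along the random contour}

Let $\Lambda\in\mathcal D'_+$ be the derivative of $\frac12(\Bor L(s+i0)+\Bor L(s-i0))\mathbf 1_{s\ge0}$. It is the sum of a finite measure and a distribution supported in $[A/2,\infty)$. For such distributions $\exp_*$ is well defined and turns sums into convolutions, because the exponential series of the second part is locally finite. Set $E=Y_1*\exp_*\Lambda$.

Let the ring $\C[\sigma][[T]]$ act on $\mathcal D'_+$, with $\sigma$ the convolution by $Y_{-1/2}$ and $T$ the convolution by $\delta_A$. Set
\[
D=\sigma\sum_md_mT^m.
\]

\begin{lemma}\label{lem:boundary}
If $\nu\ge2R/A+1$, then $B_\nu$ extends continuously from $\Sigma_\pm$ to $[0,R)$, with boundary value $Y_\nu*e^{\pm D}E$.
\end{lemma}

\begin{proof}
For small $\theta\ne0$, write $\mu_\theta[L]=\pi_\theta+g_\theta'$ on $(-\infty,R)$, where
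\[
\pi_\theta=\frac{d}{ds}\big(\Bor L(se^{i\theta})\mathbf 1_{0\le s<A/2}\big),\qquad
g_\theta(s)=\Bor L(se^{i\theta})\mathbf 1_{s\ge A/2}.
\]
As $\theta\to0^\pm$, the measure $\pi_\theta$ converges in total variation. The function $g_\theta$ converges in $L^1(0,R)$, by (H1) and the inequality $|mA-se^{i\theta}|\ge|mA-s|$. By \eqref{eq:jump}, the limit of $\mu_\theta[L]$ is $\Lambda\pm D\delta_0$. On $[0,R)$ we have
\[
Y_{\nu+1}*\exp_*\mu_\theta[L]=\exp_*\pi_\theta*\sum_{j\le2R/A}\frac1{j!}\,Y_{\nu+1-j}*g_\theta^{*j}.
\]
Each $Y_{\nu+1-j}$ here is a continuous function. So the right side converges uniformly, and its limit is the continuous function $Y_{\nu+1}*\exp_*(\Lambda\pm D\delta_0)=Y_\nu*e^{\pm D}E$. We conclude by \eqref{eq:ray}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}(iii)]
For $M\in\N$, write $B_{M-1/2}(\xi)=\xi^{-1/2}H_M(\xi)$, where $H_M$ is holomorphic for $|\xi|<A$. Take $M$ large. By Lemma \ref{lem:boundary}, the boundary values of $B_M$ on $(0,2A)$ are
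\[
(Y_M*E)(s)\pm d_1B_{M-1/2}(s-A)\mathbf 1_{s>A}.
\]
On $\Sigma_\pm$ we have $(A-\zeta)^{-1/2}=\pm i(\zeta-A)^{-1/2}$. Hence $B_M(\zeta)+id_1(A-\zeta)^{-1/2}H_M(\zeta-A)$ has the same continuous boundary value from both sides. By Morera's theorem it is holomorphic across $(0,2A)$. So is its $M$-th derivative, which is $B(\zeta)+id_1(A-\zeta)^{-1/2}H_0(\zeta-A)$. Finally $H_0(0)=f_0/\sqrt\pi$.
\end{proof}

For $W\in\C[\sigma][[T]]$, write $We^{\mp D}=\sum_{n,j}w^\pm_{n,j}\sigma^jT^n$. For $k,M\in\N$ define
\begin{equation}\label{eq:Phi}
\Phi_{k,M}[W](\zeta)=\sum_{n\le k}\sum_jw_{n,j}^\pm\,B_{M-j/2}(\zeta-nA),\qquad\zeta\in kA+\Sigma_\pm.
\end{equation}
This finite sum is linear in $W$, and $\Phi_{k,M+1}'=\Phi_{k,M}$. Given the signs $\eps=(\eps_n)$, let $W^\eps$ be the series determined recursively by
\begin{equation}\label{eq:W}
[T^0]W^\eps=1,\qquad[T^n]\big(W^\eps e^{-\eps_nD}\big)=0\quad(n\ge1).
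\end{equation}

\begin{lemma}\label{lem:cont}
The function $\Phi_{k,M}[W]$ extends holomorphically across $(kA,(k+1)A)$. The function $B_M$ continues analytically along $\gamma_k$, and its continuation near $\zeta_k$ is $\Phi_{k,M}[W^\eps]$.
\end{lemma}

\begin{proof}
By differentiation, it suffices to treat large $M$. By Lemma \ref{lem:boundary}, the two boundary values of \eqref{eq:Phi} on $(kA,(k+1)A)$ are
\[
Y_M*\sum_{n\le k}\sum_jw^\pm_{n,j}\sigma^jT^ne^{\pm D}E.
\]
The terms with $n>k$ would vanish on this interval, so both are equal to $Y_M*WE$. Morera's theorem gives the first claim. Next, $\Phi_{0,M}[W^\eps]=B_M$. By \eqref{eq:W}, the functions $\Phi_{n-1,M}[W^\eps]$ and $\Phi_{n,M}[W^\eps]$ agree on $nA+\Sigma_{\eps_n}$. The second claim follows by induction.
\end{proof}

The arcsine law is used only in the next lemma.

\begin{lemma}\label{lem:average}
We have $\E[W^\eps]=1$, coefficient by coefficient.
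\end{lemma}

\begin{proof}
For $m<n$, the coefficient $[T^m]W^\eps$ depends only on $\eps_1,\dots,\eps_m$, so it is independent of $\eps_n$ given $u$. Taking conditional expectations in \eqref{eq:W} gives
\[
\E[W^\eps\mid u]\,\big(ue^{-D}+(1-u)e^{D}\big)=1.
\]
For $y,y'>0$, the arcsine law satisfies $\E[(uy+(1-u)y')^{-1}]=(yy')^{-1/2}$. Thus $\E[(ue^{-d}+(1-u)e^d)^{-1}]=1$ for real $d$, hence as a power series in $d$. Now substitute $d=D$.
\end{proof}

\subsection{The median sum}

\begin{proof}[Proof of Proposition \ref{prop:exp}(ii)]
\emph{Step 1: a formula at fixed $k$.} Let $w^+_{n,j}$ be the coefficients attached to $W^\eps$. We claim that
\begin{equation}\label{eq:path}
N\int_{\gamma_k}e^{-N\zeta}B\,d\zeta+N\int_{\Gamma_k^+}e^{-N\zeta}\Phi_{k,0}[W^\eps]\,d\zeta
=\Sum_+f(N)\sum_{n\le k}\sum_jw_{n,j}^+N^{j/2}e^{-nAN}.
\end{equation}
Integrate by parts $M$ times along the concatenated path, with $M$ large. The boundary terms vanish at $0$ and at infinity. We gain a factor $N^M$, and the integrands become $B_M$ and $\Phi_{k,M}[W^\eps]$. By Lemmas \ref{lem:boundary} and \ref{lem:cont}, the continuation of $B_M$ is continuous on the closed half-discs bounded by $\gamma_k$. So we can flatten $\gamma_k$ onto $[0,\zeta_k]$, where this continuation equals
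\[
(Y_M*W^\eps E)(s)=\sum_{n\le k}\sum_jw^+_{n,j}B_{M-j/2}(s-nA+i0)\mathbf 1_{s>nA}.
\]
Together with \eqref{eq:Phi} on $\Gamma_k^+$, this shows that the left side of \eqref{eq:path} is
\[
\sum_{n\le k}\sum_jw^+_{n,j}\,e^{-nAN}N^{M+1}\int_0^{\infty+i\rho}e^{-N\xi}B_{M-j/2}(\xi)\,d\xi.
\]
Lemma \ref{lem:lateral} proves the claim.

\emph{Step 2: averaging.} Take expectations in \eqref{eq:path}. By linearity and Lemma \ref{lem:average}, $W^\eps$ is replaced by $1$ in the second integral and on the right side. The sum on the right becomes a partial sum of the absolutely convergent expansion of $e^{-D_N}$. By (i), the right side tends to $\exp(\Sbar L(N))$ as $k\to\infty$. It remains to show that $\int_{\Gamma_k^+}e^{-N\zeta}\Phi_{k,0}[1]\,d\zeta\to0$.

\emph{Step 3: the tail.} Let $k\ge1$, $\re\zeta\ge\zeta_k-\rho$ and $0<y=|\im\zeta|\le2\rho$. For $W=1$, the coefficient $w^\pm_{n,j}$ vanishes unless $j\le n$, and $\sum_n|w^\pm_{n,j}|\le(\sum_m|d_m|)^j/j!$. The function $B_{-j/2}$ is the derivative of order $\lceil j/2\rceil$ of $B_0$ or of $B_{1/2}$, and $\lceil j/2\rceil!\le k^{j/2}$ for $j\le k$. Apply Cauchy's estimate on the disc of radius $y/2$ about $\zeta-nA$, which lies in $\Sigma_\pm$. With \eqref{eq:growth} and \eqref{eq:Bnu}, we get
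\[
|B_{-j/2}(\zeta-nA)|\le C\Big(\frac{2k}y\Big)^{j/2}\exp\Big(\frac{|\zeta|}2+C\sqrt{|\zeta|/y}\Big),\qquad j\le n\le k.
\]
Sum over $n$ and $j$ and use $k\le|\zeta|/A$. This gives, with $C$ independent of $k$,
\begin{equation}\label{eq:log}
\log|\Phi_{k,0}[1](\zeta)|\le\frac{|\zeta|}2+C\sqrt{|\zeta|/y}.
\end{equation}
By Lemma \ref{lem:cont}, the left side is subharmonic on every disc of radius $\rho$ centred on $\Gamma_k^+$, even if the disc meets the real axis. Since $y^{-1/2}$ is locally integrable, we can average \eqref{eq:log} over such a disc. We obtain $|\Phi_{k,0}[1](\zeta)|\le Ce^{|\zeta|/2+C\sqrt{|\zeta|}}$ on $\Gamma_k^+$. As $N\ge1$, the integral tends to $0$.
\end{proof}

We need to integrate these results over a parameter. Call \emph{mixture} a series $f=\int e^{L_\omega}\mathfrak m(d\omega)$, where $\mathfrak m$ is a finite complex measure, $L_\omega$ is measurable in $\omega$, and both $L_\omega(\hbar)$ and $L_\omega(-\hbar)$ are uniformly admissible. By this we mean that the constant in (H2) is independent of $\omega$, that $\sum_m\sup_\omega|d_m(\omega)|<\infty$, and that the Borel transforms are uniformly bounded on compact subsets of $\Dom^\circ$. We set
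\begin{equation}\label{eq:kappa}
\kappa_+=\frac1{i\sqrt{\pi A}}\int d_1(\omega)\,e^{L_\omega(0)}\,\mathfrak m(d\omega),
\end{equation}
and define $\kappa_-$ in the same way from $L_\omega(-\hbar)$.

\begin{corollary}\label{cor:mix}
A mixture $f$ is median summable, and $\Sum$ and $\Sum_\pm$ commute with the integral over $\omega$. Let $z=AN$ and $r_M=\Sum f(N)-\sum_{k<M}f_kN^{-k}$. Then:
\begin{enumerate}
\item[(a)] $f_M=\pi^{-1/2}\,\Gamma(M+\frac12)A^{-M}\big(\kappa_++(-1)^M\kappa_-+O(1/M)\big)$ as $M\to\infty$;
\item[(b)] $|r_M|\le C_f\,M!\,z^{-M}$ for all $N\ge1$ and $M\ge2$;
\item[(c)] if $N\to\infty$ and $M-z$ stays bounded, then
\[
r_M=\sqrt2\,e^{-z}\Big(\kappa_+\big(z-M+\tfrac16\big)+\tfrac12(-1)^M\kappa_-+o(1)\Big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The functions $\Bor e^{L_\omega}$ on $\Dom^\circ$, and the functions $H$ of Proposition \ref{prop:exp}(iii), are locally bounded uniformly in $\omega$. The extensions across the real axis in Lemma \ref{lem:cont} and Proposition \ref{prop:exp}(iii) live on domains independent of $\omega$. Off the axis they are measurable in $\omega$ and locally bounded by $C\exp(C|\im\zeta|^{-1/2})$, uniformly in $\omega$. The averaging argument of Step 3 makes them locally bounded across the axis too. So their integrals in $\omega$ are holomorphic. The limits in Steps 2 and 3 are uniform, and the first assertion follows from Fubini's theorem.

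It also follows that $f$ satisfies the hypotheses of Lemma \ref{lem:app}, which gives (a), and gives (b) and (c) with $\Sbar f$ in place of $\Sum f$. By Proposition \ref{prop:exp}, $\Sbar e^{L_\omega}=\cosh(D_N)\,\Sum e^{L_\omega}$. By \eqref{eq:norm} and (H2), $\Sbar L_\omega(N)$ is bounded in $\omega$ and $N\ge1$. Hence $\Sbar f-\Sum f=O(Ne^{-2z})$. This error is negligible in (c), and also in (b) because $e^{-z}\le M!\,z^{-M}$.
\end{proof}

\section{From highest weights to infinite products}\label{sec:products}

\subsection{The products and their median sums}

Let $|x|=1$. We write $[x^n]$ for the $n$-th Fourier coefficient in $x$. For $b\ge0$ and $|v|\le\frac12$, define the formal series in $\hbar$
\[
P_b^\pm(x;\hbar)=\prod_{r\in b+\N}\big(1+x^{\pm1}q^{r\pm\hbar r^2}\big),\qquad
\Psi_v=P^+_{1/2+v}\,P^-_{1/2-v}.
\]
The products converge coefficient by coefficient. By Jacobi's triple product identity,
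\begin{equation}\label{eq:jacobi}
\Psi_v(x;0)=\frac1{\phi(q)}\sum_{n\in\Z}x^nq^{n^2/2+vn}.
\end{equation}
At $\hbar=1/N$, the product $P_b^+$ converges and $P_b^-$ diverges. We therefore introduce the truncations
\[
\Pi_{v,n}(x)=P^+_{1/2+v}(x;1/N)\prod_{j=1}^n\big(1+x^{-1}q^{r_j-r_j^2/N}\big),\qquad r_j=j-\tfrac12-v.
\]

\begin{proposition}\label{prop:prod}
The series $\Psi_v$ and $\Psi_v\Psi_{-v}$ are mixtures, and so are their integrals against finite measures in $(x,v)$. For every integer $N\ge1$,
\begin{equation}\label{eq:double}
\Sum(\Psi_v\Psi_{-v})(N)=P^+_{1/2-v}(x;1/N)\,\Pi_{v,N}(x).
\end{equation}
If $N=2n+1$, then $\Sum\Psi_{-1/2}=\Pi_{-1/2,n}$. If $N=2n$ and $w=e^{-AN}$, then
\begin{equation}\label{eq:single}
\Sum\Psi_0=\Pi_{0,n},\qquad
\Sum\Psi_{-1/2}=\Pi_{-1/2,n-1}\sqrt{1+w/x},\qquad
\Sum\Psi_{1/2}=\Pi_{1/2,n}\sqrt{1+w/x}.
\end{equation}
\end{proposition}

\begin{proof}
For $b\in[\frac14,\frac54]$, expanding the logarithms gives $P_b^\pm=\exp L_b^\pm$, where
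\[
L_b^\pm=\sum_{m\ge1}\frac{(-1)^{m-1}}m\,x^{\pm m}\,\vartheta_{m\tau,b}(\mp\hbar).
\]
By \eqref{eq:small}, the tail of the series of Borel transforms converges uniformly on any given disc. So (H1) follows from \eqref{eq:Btheta}, and (H2) follows from \eqref{eq:thetanorm}, uniformly in $x$ and $b$. We have $d_m=0$ for $L_b^+$, and
\begin{equation}\label{eq:dm}
d_m=\frac i2\sqrt{\frac\pi\tau}\,\frac{(-1)^{m-1}}{m^{3/2}}\,x^{-m}\qquad\text{for }L_b^-.
\end{equation}
The substitution $(x,\hbar)\mapsto(1/x,-\hbar)$ exchanges $L_b^+$ and $L_b^-$, so the series $L_b^\pm(-\hbar)$ are uniformly admissible as well. By \eqref{eq:thetanorm}, we may apply Lemma \ref{lem:finite} term by term. We find $\exp\Sbar L_b^+=P_b^+(x;1/N)$ and, when $N+1-b-b'\in\N$,
\begin{equation}\label{eq:logs}
\Sbar(L_b^-+L_{b'}^-)=\sum_{r\in b+\N,\ r\le N-b'}\log\big(1+x^{-1}q^{r-r^2/N}\big).
\end{equation}

For $0\le b<\frac14$, we write $P_b^\pm=(1+x^{\pm1}q^be^{\mp\tau b^2\hbar})P^\pm_{b+1}$. The series $c\hbar$ is admissible, with $d_m=0$ and $\Sbar(c\hbar)=c/N$. So we still obtain mixtures, and $\Sum$ evaluates the extra factor at $\hbar=1/N$.

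Now \eqref{eq:double} follows from Proposition \ref{prop:exp}(ii) and \eqref{eq:logs} with $(b,b')=(\frac12-v,\frac12+v)$, after raising by $1$ an index smaller than $\frac14$. The other formulas follow in the same way from \eqref{eq:logs} with $b=b'\in\{\frac12,1\}$, divided by $2$. In each case we use that $r-r^2/N$ is invariant under $r\mapsto N-r$. The square roots come from the fixed point $r=N/2$, where $q^{r-r^2/N}=w$.
\end{proof}

\subsection{Constant terms}

The following two identities are the classical fermionic descriptions of highest weights and of partitions. We write $\lambda+v=(\lambda_1+v,\dots,\lambda_N+v)$.

\begin{lemma}\label{lem:fermions}
For $|v|\le\frac12$, $N\ge1$ and $n\ge0$,
\begin{align}
\sum_{\lambda\in\widehat\U(N)}q^{c_2(\lambda+v)}&=q^{v^2}[x^0]\,P^+_{1/2-v}(x;1/N)\,\Pi_{v,N}(x),\label{eq:fermU}\\
\sum_{\ell(\alpha)\le n}q^{|\alpha|+2(K(\alpha)+v|\alpha|)/N}&=[x^0]\,\Pi_{v,n}(x).\label{eq:frob}
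\end{align}
Moreover $[x^0]\Psi_0=\sum_\alpha q^{|\alpha|+2\hbar K(\alpha)}$ as formal series.
\end{lemma}

\begin{proof}
Setting $p_i=\lambda_i+v+\frac{N+1}2-i$ identifies $\widehat\U(N)$ with the subsets of size $N$ of $\Z+v+\frac{N+1}2$. Up to an additive constant, $c_2(\lambda+v)=\frac1N\sum p_i^2$. The weight $\lambda=0$ has $c_2(\lambda+v)=v^2$ and occupies the sites $\frac N2-r_j$, $1\le j\le N$. The remaining sites are $\pm(\frac N2+r)$ with $r\in\frac12\pm v+\N$. Filling one of these changes $c_2$ by $\frac N4+r+r^2/N$. Emptying the site $\frac N2-r_j$ changes it by $-\frac N4+r_j-r_j^2/N$. As many sites are filled as are emptied, which gives \eqref{eq:fermU}.

Let $(m_i\,|\,n_i)$ be the Frobenius coordinates of $\alpha$, and put $y_i=m_i+\frac12+v$ and $y_i'=n_i+\frac12-v$. Then
\[
\sum_i(y_i+y_i')=|\alpha|,\qquad\sum_i(y_i^2-y_i'^2)=2K(\alpha)+2v|\alpha|,
\]
and $\ell(\alpha)\le n$ if and only if all $n_i$ are smaller than $n$. This proves the other two statements.
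\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The unitary group}

\begin{proof}[Proof of Theorems \ref{thm:exact} and \ref{thm:sharp}]
The series $f=[x^0]\Psi_0^2$ is a mixture. By Corollary \ref{cor:mix}, \eqref{eq:double} and \eqref{eq:fermU} with $v=0$, we have $\Sum f(N)=Z_N$ for all integers $N\ge1$. By Corollary \ref{cor:mix}(b), $f$ is an asymptotic expansion of $Z_N$. Such expansions are unique, so \eqref{eq:LM} gives $f=\widehat Z$. This proves Theorem \ref{thm:exact}.

By \eqref{eq:dm}, the series $2L_{1/2}^++2L^-_{1/2}$ has $d_1=i\sqrt{\pi/\tau}\,x^{-1}$. Then \eqref{eq:kappa} and \eqref{eq:jacobi} give
\[
\kappa_+=\frac2\tau[x^1]\Psi_0(x;0)^2=\frac4{t\,\phi(q)^2}\sum_{n\in\Z}q^{\frac12(n^2+(n+1)^2)}=\kappa.
\]
The symmetry $(x,\hbar)\mapsto(1/x,-\hbar)$ gives $\kappa_-=\kappa$. Theorem \ref{thm:sharp} is now Corollary \ref{cor:mix}, with $M=2k$ in (a) and $M=2p+2$ in (b) and (c). In (c), we have $z-M+\frac16+\frac12=z-2p-\frac43$.
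\end{proof}

\subsection{The other classical groups}\label{sec:groups}

We use the normalisations of \cite[Table 1]{LM2}.
\begin{itemize}
\item The dual of $\SU(N)$ is $\widehat\U(N)/\Z(1,\dots,1)$, and $c_2^G(\lambda)=c_2(\lambda)-\bar\lambda^2$, where $\bar\lambda=\frac1N\sum\lambda_i$.
\item For $\Sp(n)$, with $N=2n$, the sum runs over partitions with $\ell(\alpha)\le n$, and $c_2^G(\alpha)=|\alpha|+(2K(\alpha)+|\alpha|)/N$.
\item For $\SO(N)$, with $n=\lfloor N/2\rfloor$, the sum runs over partitions with $\ell(\alpha)\le n$, and $c_2^G(\alpha)=|\alpha|+(2K(\alpha)-|\alpha|)/N$. If $N$ is even, partitions of length $n$ are counted twice, because the last coordinate of a highest weight may have either sign.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
For $\SU(N)$, we have $c_2(\lambda+v)=c_2^G(\lambda)+(\bar\lambda+v)^2$. Therefore
\[
Z_N^G=\sqrt{\frac\tau\pi}\int_{-1/2}^{1/2}\sum_{\lambda\in\widehat\U(N)}q^{c_2(\lambda+v)}dv.
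\]
By \eqref{eq:double} and \eqref{eq:fermU}, this equals $\Sum f(N)$ for the mixture $f=\sqrt{\tau/\pi}\int_{-1/2}^{1/2}q^{v^2}[x^0]\Psi_v\Psi_{-v}\,dv$.

For orthogonal groups take $f=[x^0]\Psi_{-1/2}$, and for symplectic groups take $f=[x^0]\Psi_{1/2}$. If $N=2n+1$, then $Z_N^G=[x^0]\Pi_{-1/2,n}=\Sum f(N)$, by \eqref{eq:frob} and Proposition \ref{prop:prod}. If $N=2n$, then \eqref{eq:frob} gives
\[
Z_N^{\SO}=[x^0]\big(2\Pi_{-1/2,n}-\Pi_{-1/2,n-1}\big)=[x^0]\,\Pi_{-1/2,n-1}(1+2w/x),\qquad
Z_N^{\Sp}=[x^0]\,\Pi_{1/2,n}.
\]
Since $r-r^2/N\ge r/2$ for $0\le r\le N/2$, the products $\Pi_{-1/2,n-1}$ and $\Pi_{1/2,n}$ converge uniformly on $|x|=1$ to $\Psi_{-1/2}(x;0)$ and $\Psi_{1/2}(x;0)$. By \eqref{eq:jacobi}, the coefficients of $x$ in these limits are $1/\phi(q)$ and $q/\phi(q)$. Comparing with \eqref{eq:single}, we find
\[
Z_N^{\SO}-\Sum f(N)\sim\Big(2-\frac12\Big)\frac w{\phi(q)},\qquad
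Z_N^{\Sp}-\Sum f(N)\sim-\frac12\,\frac{qw}{\phi(q)}.
\]

In all cases $|Z_N^G-\Sum f(N)|\le Ce^{-AN}\le CM!\,(AN)^{-M}$. Corollary \ref{cor:mix}(b) then gives the uniform remainder bound, and shows that $f=\widehat Z^G$.
\end{proof}

\section{Topological expansions}\label{sec:topo}

The generating function of the possibly disconnected coverings of a torus with $2k$ simple branch points is $\F_{1,k+1}(q)=\sum_\alpha K(\alpha)^{2k}q^{|\alpha|}$, see \cite{Dij} or \cite[Section 5]{LM1}. The chiral series of Gross and Taylor is
\[
\widehat Z^{\mathrm{chir}}=\sum_{k\ge0}\frac{t^{2k}}{(2k)!}\F_{1,k+1}(q)\,\hbar^{2k}.
\]
It diverges, so the integral over all ramified coverings in \cite[Section 6]{LM1} has to be read as a formal series. We can now give it a value.

\begin{theorem}\label{thm:chiral}
The series $\widehat Z^{\mathrm{chir}}$ is median summable, and for every even $N\ge2$,
\[
\Sum\widehat Z^{\mathrm{chir}}(N)=\sum_{\ell(\alpha)\le N/2}q^{|\alpha|+2K(\alpha)/N}.
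\]
Moreover, as $k\to\infty$,
\[
\F_{1,k+1}(q)=\frac{4\sqrt q}{t\,\phi(q)}\,(4k)!\,\Big(\frac2{t^2}\Big)^{2k}\big(1+O(1/k)\big).
\]
\end{theorem}

\begin{proof}
Conjugating $\alpha$ changes the sign of $K(\alpha)$, so Lemma \ref{lem:fermions} gives $\widehat Z^{\mathrm{chir}}=[x^0]\Psi_0$. The first formula follows from \eqref{eq:single} and \eqref{eq:frob}. By \eqref{eq:kappa}, \eqref{eq:jacobi} and \eqref{eq:dm}, we have $\kappa_\pm=\sqrt q/(\tau\phi(q))$. The second formula follows from Corollary \ref{cor:mix}(a) and the identity $(2k)!\,\Gamma(2k+\frac12)=\sqrt\pi\,4^{-2k}(4k)!$.
\end{proof}

The sum with cut-off $N/2$ is the completion of the chiral series proposed in \cite[Section 2.2]{OS}. Theorem \ref{thm:chiral} shows that it coincides with the median sum.

Finally, we describe all the exponentially small corrections to the lateral sums of $\widehat Z$. Let $\widehat Z_n=[x^n]\Psi_0^2$, so that $\widehat Z_0=\widehat Z$.

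\begin{corollary}\label{cor:trans}
For every $t>0$ and every integer $N\ge1$, we have the absolutely convergent expansions
\[
Z_N=\sum_{n\ge0}p_n^\pm\,e^{-ntN/8}\,\Sum_\pm\widehat Z_n(N),\qquad\text{where}\quad
\sum_{n\ge0}p_n^\pm T^n=\exp\Big(\pm i\sqrt{\frac{2\pi N}t}\sum_{m\ge1}\frac{(-T)^m}{m^{3/2}}\Big).
\]
\end{corollary}

\begin{proof}
Proposition \ref{prop:exp} gives $\Sum\Psi_0^2=e^{\mp D_N}\Sum_\pm\Psi_0^2$, where the $d_m$ are twice those in \eqref{eq:dm}. The factor $e^{\mp D_N}$ is an absolutely convergent series in $e^{-AN}/x$, and $\Sum_\pm\Psi_0^2$ is bounded on $|x|=1$. Take the constant term in $x$.
\end{proof}

\begin{remark}
Okuyama and Sakai \cite[(2.55) and (2.59)]{OS} proposed an expansion of this shape. Theirs has the theta constant $\sum_{r\in\Z+1/2}e^{-mtr^2/2N}$ where Corollary \ref{cor:trans} has its leading term $\sqrt{2\pi N/(mt)}$.
\end{remark}

\appendix
\section{Remainders at a square root singularity}

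The following lemma combines Darboux's method with a classical computation of terminants, see \cite{Din}. We include a proof because we need uniformity in both $M$ and $N$.

\begin{lemma}\label{lem:app}
Suppose that $B=\Bor f$ is holomorphic on $\Dom^\circ$ and satisfies \eqref{eq:growth} up to a constant factor. Suppose that there are functions $H_\pm$, holomorphic near $\pm A$, such that $B(\zeta)-(1\mp\zeta/A)^{-1/2}H_\pm(\zeta)$ extends holomorphically near $\pm A$. Then statements (a), (b) and (c) of Corollary \ref{cor:mix} hold with $\kappa_\pm=H_\pm(\pm A)$ and with $\Sbar f$ in place of $\Sum f$.
\end{lemma}

\begin{proof}
For an integrable Lipschitz function $g$ on $\R$ and $h>0$, splitting the integral at $|u-s|=h$ gives
\begin{equation}\label{eq:hilbert}
\Big|\pv\int\frac{g(u)}{u-s}\,du\Big|\le2h\|g'\|_\infty+\frac{\|g\|_1}h.
\end{equation}

\emph{Step 1: decomposition.} Let $\eta(s)=(1-s)^{-1/2}$ and $\eta_1(s)=\int_0^s\eta$. For suitable constants $\kappa'_\pm$,
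\[
B(As)=\sum_\pm\big(\kappa_\pm\eta(\pm s)+\kappa_\pm'\eta_1(\pm s)\big)+Q(s),
\]
where near $\pm1$ the function $Q$ is a holomorphic function plus $(1\mp s)^{3/2}$ times a holomorphic function. Multiply the jumps of $Q$ across the two cuts by smooth cut-offs equal to $1$ near $\pm1$. The Plemelj formula and Morera's theorem give
\begin{equation}\label{eq:Q}
Q(s)=\sum_\pm\int_1^\infty\frac{g_\pm(u)}{u\mp s}\,du+G(s).
\end{equation}
Here $g_\pm(u)$ is $(u-1)^{3/2}$ times a smooth compactly supported function, and $G$ is holomorphic near a closed disc of radius $R_1>1$. The $M$-th Taylor coefficient of $Q$ is therefore $O(M^{-5/2})$. That of $\eta_1$ is $O(M^{-3/2})$, and that of $\eta$ is $\Gamma(M+\frac12)/(\sqrt\pi M!)$. This proves (a).

Fix $R\in(1,R_1)$ close to $1$, and let a bar denote the half-sum of the two boundary values on the real axis. Deforming the paths gives
\[
\Sbar f(N)=z\int_0^Re^{-zs}\bar B(As)\,ds+O(ze^{-Rz}).
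\]
For the terms involving $\eta$ and $\eta_1$, the integral can be extended to $\R_+$ with the same error. This error is negligible in (b) and (c), since $e^{-z}\le M!\,z^{-M}$.

\emph{Step 2: the contribution of $Q$.} Let $Q_M$ be the Taylor polynomial of $Q$ of degree $M-1$. By \eqref{eq:Q}, for $0\le s\le R$,
\[
\bar Q(s)-Q_M(s)=\sum_\pm(\pm s)^M\pv\int_1^\infty\frac{g_\pm(u)u^{-M}}{u\mp s}\,du+O\big((s/R_1)^M\big).
\]
The function $g_\pm(u)u^{-M}$ has $L^1$ norm $O(M^{-5/2})$ and derivative $O(M^{-1/2})$. By \eqref{eq:hilbert} with $h=1/M$, the right side is $O(M^{-3/2}s^M)$. For $s\ge R$,
\[
|Q_M(s)|\le Cs^M\sum_{k<M}(k+1)^{-5/2}R^{k-M}\le CM^{-5/2}s^M.
\]
So $Q$ contributes $O(M^{-3/2}M!\,z^{-M})$ to $r_M$. In the regime of (c), this is $O(e^{-z}/M)$ by Stirling's formula.

\emph{Step 3: the contribution of $\eta$.} We use the classical representations of Dawson's integral and of the complementary error function,
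\[
z\int_0^\infty e^{-zs}\bar\eta(\pm s)\,ds=\frac1{\sqrt\pi}\pv\int_0^\infty\frac{e^{-u}u^{-1/2}}{1\mp u/z}\,du.
\]
(The lower sign follows from Fubini's theorem. The upper one follows by continuing in $z$ to the negative half-line from both sides.) Expanding the denominator shows that $\eta(\pm s)$ contributes to $r_M$ the amount
\[
r_M^\pm=\frac{(\pm z)^{-M}}{\sqrt\pi}\pv\int_0^\infty\frac{e^{-u}u^{M-1/2}}{1\mp u/z}\,du.
\]
Clearly $|r_M^-|\le\Gamma(M+\frac12)z^{-M}$. If $p$ is the density of the Gamma law of shape $M+\frac32$, then
\[
r_M^+=\frac{\Gamma(M+\frac12)}{\sqrt\pi\,z^M}\Big(1+\big(M+\tfrac12\big)\pv\int\frac{p(u)}{z-u}\,du\Big).
\]
Fourier inversion gives $\|p'\|_\infty\le C/M$ for $M\ge1$. By \eqref{eq:hilbert} with $h=\sqrt M$, the bracket is $O(\sqrt M)$. Hence $|r_M^\pm|\le CM!\,z^{-M}$ for all $M\ge1$.

Suppose now that $\delta=M-\frac12-z$ is bounded, and substitute $u=z(1+y)$. With $J(y)=e^{-zy}(1+y)^{z+\delta}$, we get
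\[
r_M^+=-\sqrt{\frac z\pi}\,e^{-z}\pv\int_{-1}^\infty J(y)\frac{dy}y,\qquad
r_M^-=(-1)^M\sqrt{\frac z\pi}\,e^{-z}\int_{-1}^\infty J(y)\frac{dy}{2+y}.
\]
The range $|y|>z^{-2/5}$ contributes less than any power of $1/z$ to these integrals. On the remaining range,
\[
J(y)=e^{-zy^2/2}\Big(1+\delta y+\frac{zy^3}3+O(y^2+zy^4+z^2y^6)\Big).
\]
It follows that
\[
r_M^+=-\sqrt2\,e^{-z}\big(\delta+\tfrac13+o(1)\big)=\sqrt2\,e^{-z}\big(z-M+\tfrac16+o(1)\big),\qquad
r_M^-=(-1)^M\sqrt2\,e^{-z}\big(\tfrac12+o(1)\big).
\]

\emph{Step 4: the contribution of $\eta_1$.} After an integration by parts, $\eta_1(\pm s)$ contributes $\pm r^\pm_{M-1}/z$. By Step 3, this is $O(M!\,z^{-M})$ for $M\ge2$, and it is $O(e^{-z}/z)$ in the regime of (c). Adding the contributions proves (b) and (c).
\end{proof}

\end{document}
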